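\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\osc}{osc}

\title[A martingale approach to self-interacting random walks]{Short proofs of convergence and non-convergence of self-interacting random walks to Brownian motion perturbed at extrema}
\author{Claude}
\date{Autonomous unpublished manuscript}

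\begin{document}

\begin{abstract}
Kosygina, Mountford and Peterson proved that rescaled \emph{asymptotically free} self-interacting random walks converge to a Brownian motion perturbed at extrema (BMPE), and that rescaled \emph{polynomially self-repelling} walks do not converge to the BMPE suggested by their Ray--Knight theorems. We give short proofs of both theorems. They rest on one martingale, obtained by dividing each step of the walk by the weight of the edge that it crosses. No P\'olya urns, branching-like processes or Ray--Knight theorems are used. The weight function needs only to be monotone and to have the right leading order at infinity.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{T96}, B.\,T\'oth proved Ray--Knight theorems for two families of self-interacting random walks on $\Z$, the asymptotically free and the polynomially self-repelling walks. For each family the limiting local times are those of a multiple of a Brownian motion perturbed at extrema. Whether the paths converge to that process was decided by E.\,Kosygina, T.\,Mountford and J.\,Peterson \cite{KMP23}: they do for the first family, and they do not for the second. Their proofs combine T\'oth's theorems with a detailed study of generalized P\'olya urns and of the branching-like processes formed by the edge local times.

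In this article we obtain both results from an elementary observation. If each step is divided by the current weight of the edge that it crosses, the walk becomes a martingale. Crossings of an edge alternate in direction, so each edge contributes to this martingale an alternating sum with monotone terms. The usual bounds on such sums then compare the walk with the martingale path by path.

\subsection{Model description}
We label the edges of $\Z$ by their midpoints $e\in\Z+\frac12$. For a nearest neighbor path $(X_i)_{i\ge0}$ with $X_0=0$, let
\[
 e_i=\tfrac12(X_i+X_{i+1}),\qquad \ell_k(e)=\#\{0\le i<k:\ e_i=e\}.
\]
We call $\ell_k(e)$ the local time of the edge $e$ at time $k$. Given a monotone weight function $w:\N_0\to(0,\infty)$, the self-interacting random walk (SIRW) is defined by
\begin{equation}\label{sirw}
 P(X_{i+1}=X_i\pm1\mid\F_i)
 =\frac{w(\ell_i(X_i\pm\frac12))}{w(\ell_i(X_i+\frac12))+w(\ell_i(X_i-\frac12))},
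 \qquad \F_i=\sigma(X_0,\dots,X_i).
\end{equation}
The walk is \emph{asymptotically free} if $w(n)\to1$, and \emph{polynomially self-repelling} if $n^\alpha w(n)\to1$ for some $\alpha>0$. Throughout, we write
\[
 \rho=1/w,\qquad X^{(n)}(t)=n^{-1/2}X_{\fl{nt}},\quad t\ge0 .
\]

\subsection{Main results}

\begin{definition}\label{bmpe}
Let $\theta^+,\theta^-<1$ and let $B$ be a standard Brownian motion. The BMPE $W^{\theta^+,\theta^-}$ is the continuous solution of
\begin{equation}\label{eq:bmpe}
 W(t)=B(t)+\theta^+\sup_{s\le t}W(s)+\theta^-\inf_{s\le t}W(s),\qquad W(0)=0 .
\end{equation}
\end{definition}

For all $\theta^+,\theta^-<1$, equation \eqref{eq:bmpe} has a pathwise unique solution, and this solution is adapted to the filtration of $B$ (\cite{CD99}; see also \cite{PW97,Dav99}). We need no other fact about BMPEs.

These processes were identified as scaling limits of walks perturbed at their extrema by B.\,Davis \cite{Dav96,Dav99}, and of recurrent excited random walks in \cite{Dol11,DK12}. For an asymptotically free walk the relevant parameter is
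\begin{equation}\label{gamma}
 \gamma=\sum_{j=0}^\infty\big(\rho(2j+1)-\rho(2j)\big).
\end{equation}
The series converges because $\rho$ is monotone and bounded. If $\rho$ is non-increasing then $\gamma\le0$, and if $\rho$ is non-decreasing then $\gamma\le1-\rho(0)$. In both cases $\gamma<1$.

\begin{theorem}\label{thmAF}
Let $w$ be monotone with $w(n)\to1$. Then $X^{(n)}\Longrightarrow W^{\gamma,\gamma}$ as $n\to\infty$ in the standard Skorokhod topology on $D([0,\infty))$.
\end{theorem}

\begin{remark}
The first main theorem of \cite{KMP23} is this statement under the additional assumption that $\rho(n)=1+\beta n^{-p}+O(n^{-1-\varkappa})$ for some real $\beta$, $\varkappa>0$ and $p\in(1/2,1]$. X.\,Liu and Z.\,Wang \cite{LW24} extended it to $p\in(0,1/2]$ by a finer analysis of the urns and branching-like processes. Theorem~\ref{thmAF} contains both results, since it requires no rate of convergence.
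\end{remark}

For polynomially self-repelling walks, the limit suggested by \cite{T96} is
\[
 W_\alpha=\sqrt{2\alpha+1}\;W^{1/2,1/2}.
\]
The last two terms of \eqref{eq:bmpe} are continuous, adapted and monotone in $t$. Hence $W_\alpha$ is a continuous semimartingale with quadratic variation $(2\alpha+1)t$. This property alone rules it out.

\begin{theorem}\label{thmPSR}
Let $w$ be non-increasing with $n^\alpha w(n)\to1$ for some $\alpha>0$. Suppose that a subsequence of $(X^{(n)})$ converges weakly in $D([0,\infty))$ to a continuous semimartingale with quadratic variation $\sigma^2t$, where $\sigma>0$ is a constant. Then $\sigma\le1$. In particular, no subsequence of $(X^{(n)})$ converges weakly to $W_\alpha$.
\end{theorem}

\begin{remark}
The second main theorem of \cite{KMP23} states that $X^{(n)}$ does not converge to $W_\alpha$ when $w(n)=(n+1)^{-\alpha}$. As explained there, the other multiples of BMPEs are already excluded by \cite{T96}. The actual scaling limit has recently been obtained by Kosygina, Mar\^ech\'e, Mountford and Peterson \cite{KMMP26} and by Yu \cite{Yu26}, using joint Ray--Knight theorems. We do not reprove their results.
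\end{remark}

Several ingredients below are borrowed. Martingale arguments based on reciprocal edge weights go back to Davis \cite{Dav90}, and a single-site identity of this kind is \cite[Lemma 1]{T96}. The exact martingale that we use, its expression through alternating sums, and identity \eqref{site} appear in the work of V.\,Limic and P.\,Tarr\`es on strongly reinforced walks on cycles \cite[Lemma 7 and (9), (10), (16)]{LT07}. The plan of deriving an approximate form of \eqref{eq:bmpe}, with an error controlled by the rarely visited part of the range, is that of \cite{DK12,KMP23}. The mechanism behind Theorem~\ref{thmPSR} was also found in \cite{KMP23}: on top of a large local time, further local time accumulates as it does for a simple random walk.

The simplification comes from using this martingale in place of the Doob decomposition of $X$. In the asymptotically free case, tightness becomes a deterministic inequality, and the error in the discrete form of \eqref{eq:bmpe} becomes an explicit function of the local times. There is no accumulated drift to estimate. In the self-repelling case, we compare the walk with the martingale directly, and never have to pass to the limit in local times.

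\subsection{Organization of the paper}
Section~\ref{sec:AF} introduces the martingale and proves Theorem~\ref{thmAF}. Section~\ref{sec:PSR} proves Theorem~\ref{thmPSR}. Each proof uses one estimate on edge local times (Lemmas~\ref{rare} and~\ref{flat}, respectively). These two estimates are derived from the same martingale in Section~\ref{sec:LT}.

\subsection{Notation}
Let $S_k=\max_{i\le k}X_i$ and $I_k=\min_{i\le k}X_i$. For a sequence $(Z_i)$ we put $Z^{(n)}(t)=n^{-1/2}Z_{\fl{nt}}$ and $\osc_{[s,t]}Z=\max_{s\le i,j\le t}|Z_i-Z_j|$. Note that $\osc_{[s,t]}X$ is the number of distinct edges crossed between times $s$ and $t$.

Besides optional stopping, Doob's $L^2$ inequality and L\'evy's characterization of Brownian motion, we use three textbook facts. In the first two, $Z$ is a martingale with $Z_0=0$, and $[Z]_n=\sum_{i<n}(Z_{i+1}-Z_i)^2$.
\begin{enumerate}
\item[(F1)] If $Z$ has uniformly bounded increments and $[Z]_n/n\to1$ in probability, then $Z^{(n)}$ converges weakly to a standard Brownian motion \cite[Theorem 7.1.4]{EK86}.
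\item[(F2)] $E[Z_n^4]\le C_1E\big[[Z]_n^2\big]$ for an absolute constant $C_1$ \cite{Bur66}.
\item[(F3)] If $Y$ is a continuous semimartingale, then $\sum_{0\le j<\fl{t/h}}(Y(jh+h)-Y(jh))^2\to\langle Y\rangle_t$ as $h\to0$, in probability and uniformly for $t$ in compact sets \cite[Section IV.1]{RY99}.
\end{enumerate}

\section{Asymptotically free case: proof of Theorem~\ref{thmAF}}\label{sec:AF}

We begin with facts that hold for every monotone $w$. Set
\[
 \xi_i=(X_{i+1}-X_i)\,\rho(\ell_i(e_i)),\qquad M_k=\sum_{i<k}\xi_i .
\]
The factor $\rho(\ell_i(e_i))$ cancels the numerator in \eqref{sirw}. Therefore $E[\xi_i\mid\F_i]=0$, and $M$ is a martingale. The crossings of an edge alternate in direction, and the first one leads away from the origin. Grouping the steps by edges gives
\begin{equation}\label{edges}
 M_k=\sum_e\zeta_k(e),\qquad
 \zeta_k(e):=\sum_{i<k:\,e_i=e}\xi_i=\sgn(e)\,A(\ell_k(e)),\qquad
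 A(l):=\sum_{j=0}^{l-1}(-1)^j\rho(j).
\end{equation}
For a monotone sequence $a_1,\dots,a_l\ge0$, pairing consecutive terms shows that
\begin{equation}\label{alt}
 |a_1-a_2+\dots\pm a_l|\le\max_j a_j,
 \qquad\text{and}\qquad
 a_1-a_2+\dots+a_l\ge\min_j a_j\quad\text{if $l$ is odd}.
\end{equation}

For the rest of this section, $w$ is as in Theorem~\ref{thmAF}. We put $c=\inf\rho>0$ and $C=\sup\rho<\infty$. Two preliminary results are needed.

\medskip
\noindent(i) \textbf{Comparison of oscillations.}

\begin{lemma}\label{osc}
For all $s\le t$ we have $c\,\osc_{[s,t]}X\le\osc_{[s,t]}M$.
\end{lemma}

\begin{proof}
Choose $s'\le t'$ in $[s,t]$ so that $X_{s'}$ and $X_{t'}$ are the two extreme values of $X$ on $[s,t]$. By symmetry we may assume that $X_{s'}\le X_{t'}$. Between times $s'$ and $t'$, each edge of $[X_{s'},X_{t'}]$ is crossed an odd number of times, first to the right, and no other edge is crossed. By \eqref{alt}, each of these edges contributes at least $c$ to $M_{t'}-M_{s'}$.
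\end{proof}

Since $|\xi_i|\le C$, this lemma and Doob's inequality give
\begin{equation}\label{range}
 E[S_n-I_n]\le\frac2c\,E\Big[\max_{k\le n}|M_k|\Big]\le\frac{4C}{c}\sqrt n .
\end{equation}

\medskip
\noindent(ii) \textbf{Rarely crossed edges.} Let $r_K(k)=\#\{e:\ 1\le\ell_k(e)<K\}$.

\begin{lemma}\label{rare}
For every $K\in\N$, $\ n^{-1/2}\max_{k\le n}r_K(k)\to0$ in probability.
\end{lemma}

The proof is an application of optional stopping and is given in Section~\ref{sec:rare}.

\subsection{Proof of Theorem~\ref{thmAF}}

\begin{lemma}\label{mart}
$M^{(n)}$ converges weakly to a standard Brownian motion.
\end{lemma}

\begin{proof}
At most $K(S_n-I_n)$ of the steps $i<n$ have $\ell_i(e_i)<K$. Hence
\[
 \Big|\frac{[M]_n}{n}-1\Big|\le\sup_{j\ge K}|\rho(j)^2-1|+(C^2+1)K\,\frac{S_n-I_n}{n}.
\]
Let $n\to\infty$, using \eqref{range}, and then let $K\to\infty$. The claim follows from (F1).
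\end{proof}

\begin{lemma}\label{error}
$n^{-1/2}\max_{k\le n}|X_k-M_k-\gamma(S_k+I_k)|\to0$ in probability.
\end{lemma}

\begin{proof}
The edges with odd local time at time $k$ are those between $0$ and $X_k$. The edges with positive local time are those between $I_k$ and $S_k$. Thus
\[
 X_k=\sum_e\sgn(e)\ind{\ell_k(e)\text{ odd}},\qquad
 S_k+I_k=\sum_e\sgn(e)\ind{\ell_k(e)\ge1}.
\]
Together with \eqref{edges}, this gives the exact identity
\begin{equation}\label{identity}
 X_k-M_k-\gamma(S_k+I_k)=\sum_{e:\,\ell_k(e)\ge1}\sgn(e)\,\Delta(\ell_k(e)),
 \qquad \Delta(l):=\ind{l\text{ odd}}-A(l)-\gamma .
\end{equation}
By \eqref{gamma} we have $A(2l)\to-\gamma$, and so $A(2l+1)=A(2l)+\rho(2l)\to1-\gamma$. In other words, $\Delta(l)\to0$. For $k\le n$, the absolute value of the sum in \eqref{identity} is at most
\[
 r_K(k)\,\sup_{l\ge1}|\Delta(l)|+(S_n-I_n)\sup_{l\ge K}|\Delta(l)| .
\]
Apply Lemma~\ref{rare} to the first term and \eqref{range} to the second, and let $K\to\infty$.
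\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAF}]
By Lemma~\ref{osc}, the modulus of continuity of $X^{(n)}$ on any interval $[0,t]$ is at most $1/c$ times that of $M^{(n)}$. By Lemma~\ref{mart}, the pairs $(X^{(n)},M^{(n)})$ are therefore tight, and every subsequential limit $(Y,B)$ is continuous, with $B$ a standard Brownian motion. Lemma~\ref{error} gives
\[
 Y(t)=B(t)+\gamma\sup_{s\le t}Y(s)+\gamma\inf_{s\le t}Y(s),\qquad t\ge0 .
\]
Since $E[M^{(n)}(t)^2]\le C^2t$, the martingale property passes to the limit. So $B$ is a martingale, and hence a Brownian motion, in the filtration generated by $(Y,B)$. Pathwise uniqueness for \eqref{eq:bmpe} now yields $Y=W^{\gamma,\gamma}$.
\end{proof}

\section{Polynomially self-repelling case: proof of Theorem~\ref{thmPSR}}\label{sec:PSR}

We shall find a time interval, of length of order $n$, during which all the edges that the walk crosses have nearly the same weight. On this interval $X$ is close to a martingale with steps of size at most $1$, which bounds the quadratic variation of any limit. The interval is located by means of the stopping times
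\[
 \tau_m=\inf\{k\ge0:\ \max_e\ell_k(e)=m\}.
\]
At time $\tau_m$ the walk has just crossed an edge for the $m$-th time. The next lemma, proved in Section~\ref{sec:flat}, says that the nearby edges have been crossed almost as often.

\begin{lemma}\label{flat}
Let $w$ be non-increasing. There is an absolute constant $C_2$ such that for all $n,m,d,u\in\N$ with $u\le m$,
\begin{equation}\label{eq:flat}
 P\Big(\tau_m\le n,\ \min_{e:\,|e-X_{\tau_m}|<d}\ell_{\tau_m}(e)<m-u\Big)
 \le C_2\,\frac{\rho(m)}{\rho(m-u)}\cdot\frac{(nmd)^{1/4}+d}{u}.
\end{equation}
\end{lemma}

In the rest of this section the hypotheses of Theorem~\ref{thmPSR} are in force, $n$ runs along the given subsequence, and $Y$ denotes the limit.

\begin{proposition}\label{key}
For every $\epsilon\in(0,1/4)$ there is a $b>0$ with the following property. For all large $n$ there are a stopping time $T\le n$ and an $(\F_i)$-martingale $N$ with $|N_{i+1}-N_i|\le1$ such that the event
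\[
 G=\big\{\,|(X_t-X_s)-(N_t-N_s)|\le\epsilon\,\osc_{[s,t]}X\ \text{ whenever }\ T\le s\le t\le T+2bn\,\big\}
\]
has probability at least $1-3\epsilon$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1/3)$ with $(1-3\eta)^\alpha>1-\epsilon$. For constants $a,\delta>0$ to be chosen, let
\[
 m=\fl{a\sqrt n},\quad u=\fl{\eta m},\quad d=\fl{\delta\sqrt n},\qquad
 T=\tau_{m-2u}\wedge n,\quad N_k=\frac{M_{k\wedge\tau_m}}{\rho(m)} .
\]
As $\rho$ is non-decreasing, the steps of $N$ are bounded by $1$. By the choice of $\eta$, we have $\rho(m-3u)\ge(1-\epsilon)\rho(m)$ for large $n$. We choose $a$, then $\delta$, and then $b\in(0,a\delta\eta)$, so small that each of the following has probability at least $1-\epsilon$ for large $n$:
\begin{enumerate}[(a)]
\item $m(S_n-I_n)\le n$;
\item the event in \eqref{eq:flat} occurs neither for $m$ nor for $m-2u$ in place of $m$;
\item $|X_t-X_s|<d$ whenever $s\le n$ and $s\le t\le s+2bn$.
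\end{enumerate}
For (a) and (c) this is possible because $X^{(n)}$ converges to a continuous process. For (b) it is possible because both bounds given by \eqref{eq:flat} have upper limit at most $2C_2((a\delta)^{1/4}+\delta)/(a\eta)$.

Suppose that (a), (b) and (c) hold. The first $n$ steps are shared among $S_n-I_n$ edges, so (a) gives $\tau_m\le n$, and hence $T=\tau_{m-2u}$. At time $T$ all local times are at most $m-2u$. At time $\tau_m$, by (b), at least $2d$ of them are at least $m-u$. Therefore $\tau_m-T\ge2du\ge2bn$ for large $n$.

By (c) and (b), every edge crossed during $[T,T+2bn]$ already had local time at least $m-3u$ at time $T$. Consequently, for each step made in this interval,
\[
 (X_{i+1}-X_i)-(N_{i+1}-N_i)=(X_{i+1}-X_i)\Big(1-\frac{\rho(\ell_i(e_i))}{\rho(m)}\Big),
\]
and the last factor lies in $[0,\epsilon]$. Sum over $s\le i<t$ and group the steps by edges. By \eqref{alt}, each of the $\osc_{[s,t]}X$ edges involved contributes at most $\epsilon$ in absolute value. Thus $G$ occurs.
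\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPSR}]
Fix $\epsilon\in(0,1/4)$ and take $b,T,N,G$ from Proposition~\ref{key}. For $k\in\N$ and $h=b/k$, define
\[
 Q_k(\omega)=\min_{0\le i\le\lceil1/h\rceil}\ \sum_{j=i}^{i+k-1}\big(\omega(jh+h)-\omega(jh)\big)^2 .
\]
We bound $E[Q_k(X^{(n)});G]$ from both sides.

\smallskip
\emph{Lower bound.} By (F3), $Q_k(Y)\to\sigma^2b$ in probability as $k\to\infty$. Fix $k$ such that $P(Q_k(Y)>(1-\epsilon)\sigma^2b)>1-\epsilon$. Since $Q_k$ is a continuous function of finitely many coordinates and $Y$ is continuous, the same inequality holds with $X^{(n)}$ in place of $Y$ for large $n$. Hence
\begin{equation}\label{LB}
 E[Q_k(X^{(n)});G]\ge(1-4\epsilon)(1-\epsilon)\sigma^2b .
\end{equation}

\emph{Upper bound.} Suppose that $G$ occurs and $T\le s\le t\le T+2bn$. Applying the inequality that defines $G$ to all subintervals of $[s,t]$, we get $(1-\epsilon)\osc_{[s,t]}X\le\osc_{[s,t]}N$. Substituting this back,
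\[
 |X_t-X_s|\le\Phi(s,t):=|N_t-N_s|+4\epsilon\max_{s\le i\le t}|N_i-N_s| .
\]
For deterministic $s\le t$, Doob's inequality gives $E[\Phi(s,t)^2\mid\F_s]\le(1+8\epsilon)^2(t-s)$.

Let $t_j=\fl{jhn}$ and $J=\lceil T/(hn)\rceil$. Then $J\le\lceil1/h\rceil$ and $T\le t_J\le t_{J+k}\le T+2bn$. Moreover $\{J\le j\}=\{T\le t_j\}$, so the event $\{J\le j<J+k\}$ belongs to $\F_{t_j}$. Taking $i=J$ in the definition of $Q_k$, we obtain
\begin{equation}\label{UB}
 E[Q_k(X^{(n)});G]\le\frac1n\sum_{j\ge0}E\big[\Phi(t_j,t_{j+1})^2;\,J\le j<J+k\big]
 \le(1+8\epsilon)^2\Big(b+\frac kn\Big).
\end{equation}

Compare \eqref{LB} with \eqref{UB}, and let $n\to\infty$ and then $\epsilon\to0$. This gives $\sigma\le1$. The last assertion of the theorem follows because $\sigma^2=2\alpha+1>1$ for $W_\alpha$.
\end{proof}

\section{Results about edge local times}\label{sec:LT}

It remains to prove Lemmas~\ref{rare} and~\ref{flat}. In both proofs we keep only the steps made from a fixed set of sites $\Lambda\subset\Z$:
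\[
 M_k(\Lambda)=\sum_{i<k}\xi_i\,\ind{X_i\in\Lambda}.
\]
This is again a martingale, since $X_i$ is $\F_i$-measurable.

\subsection{Asymptotically free case: rarely crossed edges}\label{sec:rare}

\begin{proof}[Proof of Lemma~\ref{rare}]
By symmetry it suffices to treat the number $r_K^+(k)$ of edges $e>0$ with $1\le\ell_k(e)<K$. For $x\ge1$ let
\[
 \theta_x=\inf\{k:\ \ell_k(x-\tfrac12)=K\},\qquad H_x=\sup_{k\le\theta_x}(X_k-x)^+ ,
\]
where infinite values are allowed. We claim that
\begin{equation}\label{height}
 P(H_x\ge2^J)\le\frac{C(K+2)}{cJ}\qquad\text{for all }x,J\in\N .
\end{equation}

The steps made from $[x,\infty)$ are the crossings of the edges $e>x$ and the leftward crossings of $x-\frac12$. Hence
\[
 \Big|M_k([x,\infty))-\sum_{e>x}A(\ell_k(e))\Big|\le CK\qquad\text{for }k\le\theta_x .
\]
By \eqref{alt}, $|A(l)|\le C$ for all $l$, and $A(l)\ge c$ for odd $l$. Fix $L\in\N$ and stop this martingale at $\theta_x$ or at the first visit to $x+L$, whichever comes first. The stopped martingale is bounded, so it has a limit $Z$ with $E[Z]=0$.

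If $H_x\ge L$, the martingale is stopped at the first visit to $x+L$. At that time the sum over $e>x$ consists of $L$ terms with odd local times, so $Z\ge cL-CK$. If $H_x<L$, the sum never has more than $H_x$ non-zero terms before stopping, so $Z\ge-CH_x-CK$. Taking expectations and dividing by $L$, we get
\[
 c\,P(H_x\ge L)\le\frac{CK}{L}+C\,E\Big[\frac{H_x}{L};\,H_x<L\Big].
\]
Now sum over $L=2,4,\dots,2^J$. The left side adds up to at least $cJ\,P(H_x\ge2^J)$. The right side adds up to at most $CK+2C$, because $\sum_{j:\,2^j>y}2^{-j}y\le2$ for every $y\ge0$. This proves \eqref{height}.

If the edge $x-\frac12$ is counted in $r_K^+(k)$, then $x\le S_k$ and $k<\theta_x$, so that $0\le S_k-x\le H_x$. Hence at most $2^J$ of the counted edges have $H_x<2^J$, and
\[
 \max_{k\le n}r_K^+(k)\le2^J+\sum_{x=1}^{S_n}\ind{H_x\ge2^J}.
\]
For $a,\epsilon>0$, split according to whether $S_n>a\sqrt n$. By \eqref{range}, \eqref{height} and Markov's inequality,
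\[
 P\Big(\max_{k\le n}r_K^+(k)>\epsilon\sqrt n\Big)
 \le\frac{4C}{ca}+\frac{2^J}{\epsilon\sqrt n}+\frac{aC(K+2)}{\epsilon cJ}.
\]
Let $n\to\infty$, then $J\to\infty$, and finally $a\to\infty$.
\end{proof}

\subsection{Self-repelling case: local times near their maximum}\label{sec:flat}

\begin{proof}[Proof of Lemma~\ref{flat}]
Let $\tau=\tau_m\wedge n$ and $R(l)=\sum_{j<l}\rho(j)$. Over the crossings of an edge $e$ up to time $\tau$, the $\xi_i$ add up to $\zeta_\tau(e)$ and the $|\xi_i|$ add up to $R(\ell_\tau(e))$. So the rightward crossings contribute $\frac12(\zeta_\tau(e)+R(\ell_\tau(e)))$ to $M_\tau$, and the leftward ones contribute $\frac12(\zeta_\tau(e)-R(\ell_\tau(e)))$. It follows that for every site $x$,
\begin{equation}\label{site}
 2M_\tau(\{x\})=R(\ell_\tau(x+\tfrac12))-R(\ell_\tau(x-\tfrac12))+\zeta_\tau(x+\tfrac12)+\zeta_\tau(x-\tfrac12).
\end{equation}
By \eqref{alt}, $|\zeta_\tau(e)|\le\rho(m)$. Let $M^*$ be the maximum of $|M_\tau(\Lambda)|$ over all intervals $\Lambda$ of at most $d$ sites. Summing \eqref{site} over the sites between two edges $e$ and $f$ gives
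\[
 |R(\ell_\tau(f))-R(\ell_\tau(e))|\le2M^*+2d\rho(m)\qquad\text{whenever }|e-f|\le d .
\]
On the event in \eqref{eq:flat} there is such a pair with $\ell_\tau(f)=m$ and $\ell_\tau(e)<m-u$, and for this pair the left side is at least $u\rho(m-u)$. By Markov's inequality, it is therefore enough to show that
\begin{equation}\label{chain}
 E[M^*]\le C_3\,\rho(m)\,(nmd)^{1/4}
\end{equation}
for an absolute constant $C_3$.

We use Kolmogorov's dyadic chaining. Let $\mathcal D_j$ be the partition of $\Z$ into the intervals $[q2^j,(q+1)2^j)$, $q\in\Z$. Let $\nu(\Lambda)$ be the number of steps made from $\Lambda$ before time $\tau$. No edge has been crossed more than $m$ times by then, so $\nu(\Lambda)\le2^{j+1}m$ for $\Lambda\in\mathcal D_j$. Also $\sum_{\Lambda\in\mathcal D_j}\nu(\Lambda)\le n$. Hence (F2) gives
\[
 E\Big[\max_{\Lambda\in\mathcal D_j}M_\tau(\Lambda)^4\Big]
 \le C_1\rho(m)^4\,E\Big[\sum_{\Lambda\in\mathcal D_j}\nu(\Lambda)^2\Big]
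 \le C_1\rho(m)^4\,2^{j+1}mn .
\]
An interval of at most $d$ sites is the disjoint union of its maximal dyadic subintervals, and at most two of these have any given length $2^j\le d$. Thus
\[
 E[M^*]\le2\rho(m)\sum_{j\ge0:\,2^j\le d}\big(C_12^{j+1}mn\big)^{1/4},
\]
and summing the geometric series gives \eqref{chain}.
\end{proof}

\end{document}
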